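\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Nonperturbative quantization and stability of interacting bumblebee electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kosteleck\'{y}-Samuel vector model with a timelike vacuum value is quantized on a spatial lattice, keeping its self-interaction and coupling it to dynamical fermions. No expansion in the couplings is made. The Hamiltonian is shown to be essentially self-adjoint. The massive mode cannot be created from states in which it is absent, and every local gauge-invariant observable follows lattice QED up to an error proportional to the initial amplitude of that mode. The bounds are uniform in the volume and in the parameters of the potential. When the amplitude is sent to zero, the theory becomes exactly Coulomb-gauge lattice QED, with a positive Hilbert space and a Hamiltonian bounded from below. Without fermions, its continuum limit is the free Maxwell field. The equivalence does not extend to the bumblebee field itself. In the classical continuum model, every nonzero, smooth, compactly supported perturbation that remains at the minimum of the potential becomes singular in finite time. For a photon pulse of amplitude $\epsilon$, this time is of order $\epsilon^{-2}$, and its coefficient is determined.
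\end{abstract}

\maketitle

\section{Introduction}

Small violations of Lorentz symmetry are among the few traces that Planck-scale physics could leave at accessible energies. They are described by the Standard-Model Extension \cite{sme}, and they can arise dynamically when a tensor field condenses \cite{ks}. The condensate then has excitations of its own, whose consistency has to be examined model by model.

The simplest example is the bumblebee model of Kosteleck\'{y} and Samuel (KS), a vector field $B_\mu$ with a Maxwell kinetic term and a potential minimized at $B_\mu B^\mu=b^2$. Its Nambu-Goldstone modes resemble photons \cite{bk}, as they do in Nambu's treatment \cite{nambu} of the nonlinear gauge introduced by Dirac \cite{dirac}. There is also a massive mode, which makes the energy unbounded from below \cite{bgpv,carroll,zhu,bailey}. Classically, this mode is absent at later times if it is absent initially, and Maxwell's equations then hold \cite{bgpv}.

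Hernaski \cite{hernaski} established a quantum version of this statement for the quadratic part of the Lagrangian. He obtained a restricted Fock space in which the free model is Maxwell theory in the temporal gauge. Stability under the self-interaction, the coupling to matter, and microcausality were left open.

Later work on these questions has been perturbative. One-loop calculations found a nontransverse self-energy, which was interpreted as an excitation of the massive mode \cite{maluf,belchior}, and Ref.~\cite{maluf} asked whether the restriction of Ref.~\cite{hernaski} survives radiative corrections. On the other hand, Escobar and Mart\'{\i}n-Ruiz \cite{escobar} matched the Feynman rules of the restricted model with those of electrodynamics in the nonlinear gauge. Related results hold for Nambu's model \cite{azatov,franca}. These treatments neither construct the interacting time evolution nor estimate the effect of the fluctuations of the massive mode, which are present in every normalizable state.

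A second question concerns the field $B_\mu$. The restricted classical model has been regarded as well behaved because it is Maxwell theory in a special gauge \cite{carroll}. Caustics are nevertheless known for vanishing field strength \cite{jm,contaldi}, and shocks have been found in plane or spherical symmetry \cite{clayton,cheng,bailey}. Such examples leave open the possibility that small, localized electromagnetic waves disperse without forming a singularity.

Both questions are answered here. With a lattice regulator, the result of Ref.~\cite{hernaski} is extended to the interacting theory with dynamical fermions, at arbitrary coupling and with an explicit error bound. For the classical continuum model, it is proved that the vacuum is the only solution of the restricted theory, with smooth compactly supported perturbation data, that remains regular for all future times.

Several known ideas are used. The regulator is a noncompact version of Hamiltonian lattice gauge theory \cite{kogut}, and the locality estimate is of Lieb-Robinson type \cite{lr}. The impossibility of imposing Gauss's law in a regular representation is familiar from the temporal gauge \cite{lms}. Violations of Gauss's law have been bounded in lattice simulators by means of energy penalties \cite{halimeh}, which are not needed here. The classical result is in the spirit of the rigidity theorems for systems without conjugate points \cite{bialy}.

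Section \ref{sec:classical} derives the reduced Hamiltonian, and Sec.~\ref{sec:lattice} quantizes it. The quantum bounds and the physical Hilbert space are obtained in Sec.~\ref{sec:quantum}. The classical field is treated in Sec.~\ref{sec:stability}, and Sec.~\ref{sec:summary} collects the conclusions and their limitations. Two appendixes contain the proof of self-adjointness and the commutator estimates.

\section{Constraints and reduced Hamiltonian of the Kosteleck\'{y}-Samuel model\label{sec:classical}}

With signature $(+,-,-,-)$ and $B_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu$, the model is defined by
\begin{equation}
\mathcal{L}=-\frac14B_{\mu\nu}B^{\mu\nu}-\frac{\kappa}{4}\left(B_\mu B^\mu-b^2\right)^2-B_\mu J^\mu ,\label{eq:L}
\end{equation}
where $\kappa>0$ and $b>0$. The vacuum is taken to be $b_\mu=(b,0,0,0)$. Let $A_i=B_i$ and $\Pi_i=B_{0i}$, and introduce
\begin{equation}
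m=\sqrt{b^2+|A|^2},\qquad G=\partial_i\Pi_i-J^0 .
\end{equation}
After an integration by parts, the Hamiltonian density is
\begin{equation}
\frac12\Pi_i\Pi_i+\frac14B_{ij}B_{ij}+A_iJ^i+\left[\frac{\kappa}{4}\left(B_0^2-m^2\right)^2-GB_0\right].\label{eq:Hc}
\end{equation}
There are two second-class constraints \cite{bgpv}: the momentum of $B_0$ vanishes, and
\begin{equation}
G=\kappa B_0\left(B_0^2-m^2\right).\label{eq:constraint}
\end{equation}
Thus $G$, the violation of Gauss's law, measures the amplitude of the massive mode. Solving the constraints removes $B_0$ and leaves $A$ and $\Pi$ canonical.

The bracket in Eq.~(\ref{eq:Hc}) is convex in $B_0$ for $B_0\ge m/\sqrt3$. Define
\begin{equation}
W(A,G)=\min_{B_0\ge m/\sqrt3}\left[\frac{\kappa}{4}\left(B_0^2-m^2\right)^2-GB_0\right],\label{eq:W}
\end{equation}
and put $G_*=-2\kappa m^3/(3\sqrt3)$. For $G\ge G_*$, the minimizer is the root of Eq.~(\ref{eq:constraint}) that is connected to the vacuum, so $W$ is the exact reduced interaction. For $G<G_*$ there is no positive root, and some continuation must be chosen. Equation (\ref{eq:W}) gives $W=\kappa m^4/9-Gm/\sqrt3$ there.

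In both regions $\partial W/\partial G=-B_0$, where the minimizer satisfies $0<B_0\le m+(|G|/\kappa)^{1/3}$. Moreover,
\begin{equation}
\frac{\partial W}{\partial m}=-\frac{mG}{B_0}\quad(G\ge G_*),\qquad
\frac{\partial W}{\partial m}=\frac{2|G_*|+|G|}{\sqrt3}\quad(G\le G_*).
\end{equation}
The two expressions agree at $G_*$, and each is at most $\sqrt3|G|$ in magnitude. Hence $W$ is continuously differentiable and obeys
\begin{equation}
W(A,0)=0,\qquad|\nabla_AW|\le K|G|,\qquad|\partial_GW|\le C\left(1+|A|+|G|\right),\label{eq:adm}
\end{equation}
with $K=\sqrt3$ for all $\kappa$ and $b$.

A real $C^1$ function satisfying Eq.~(\ref{eq:adm}) will be called admissible. No other property of $W$ enters the quantum analysis, so the choice of admissible continuation is immaterial. The Lagrange-multiplier model, or Nambu's model, is also covered, since it has $W=-Gm$ and $K=1$.

\section{Lattice regularization and canonical quantization\label{sec:lattice}}

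Consider a periodic cubic lattice of side $L\ge3$, in units of the lattice spacing. Each link $\ell=(x,i)$ carries real canonical variables with $[A_\ell,\Pi_{\ell'}]=i\delta_{\ell\ell'}$. Each site carries a fermion field $\psi_x$ with finitely many components. The Hilbert space is $L^2(\mathbb{R}^{3L^3})$ tensored with the fermion Fock space. The temporal-gauge QED Hamiltonian is
\begin{eqnarray}
H_0&=&\frac12\sum_\ell\Pi_\ell^2+\frac12\sum_p(dA)_p^2+H_F(A),\\
H_F(A)&=&\sum_x\psi_x^\dagger M\psi_x+\sum_{x,i}\left(\psi_x^\dagger h_i\,e^{iqA_{x,i}}\psi_{x+i}+\text{H.c.}\right).
\end{eqnarray}
Here $(dA)_p$ is the circulation around the plaquette $p$, and $M=M^\dagger$ and $h_i$ are fixed matrices. Wilson fermions are a special case, and the fermions may also be omitted. Let $\rho_x=q(\psi_x^\dagger\psi_x-n_0)$, where $n_0$ is the occupation number of a neutral site. The operators
\begin{equation}
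G_x=\sum_i\left(\Pi_{x,i}-\Pi_{x-i,i}\right)-\rho_x
\end{equation}
generate gauge transformations. They commute with each other and with $H_0$.

The component $B_0$ lives on sites, so the potential requires a site value of $A$. The centered average $\bar A_{x,i}=(A_{x,i}+A_{x-i,i})/2$ satisfies
\begin{equation}
[G_y,\bar A_{x,i}]=\frac i2\left(\delta_{y,x+i}-\delta_{y,x-i}\right).\label{eq:comm}
\end{equation}
In particular, $G_x$ commutes with $\bar A_x$ at the same site. The operator $W(\bar A_x,G_x)$ is therefore defined by the spectral theorem, with no ordering ambiguity. Eliminating $B_0$ as in Sec.~\ref{sec:classical} gives
\begin{equation}
H=H_0+\sum_xW(\bar A_x,G_x).\label{eq:H}
\end{equation}
This Hamiltonian is not gauge invariant, because $W(\bar A_x,G_x)$ does not commute with $G_{x\pm i}$. Appendix \ref{app:sa} shows that $H$ is essentially self-adjoint on the Schwartz space $\mathcal S$. It thus generates a unique unitary evolution, with no auxiliary fields or negative norms.

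The massive mode cannot be removed by the condition $G_x\Psi=0$. Since $G_x$ is canonically conjugate to a link variable, it has no normalizable eigenvectors. The free construction of Ref.~\cite{hernaski} makes the expectation value of the massive mode vanish. For the interacting theory the mean square will be used, through
\begin{equation}
D(\Psi)=\sum_x2^{-|x|}\,\|G_x\Psi\| ,\label{eq:D}
\end{equation}
where $|x|$ is the lattice distance from the origin. Note that $\sum_x2^{-|x|}\le27$ for every $L$.

A local observable will mean a polynomial in $\psi_x$, $\psi_x^\dagger$, $e^{isA_\ell}$, and $e^{is\Pi_\ell}$, with real parameters $s$, that commutes with all gauge transformations. Examples are the currents, Wilson loops, Wilson lines ending on fermions, and exponentials of the electric and magnetic fields. The polynomial is held fixed when $L$ varies. Its two time evolutions are
\begin{equation}
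O(t)=e^{itH}Oe^{-itH},\qquad O_0(t)=e^{itH_0}Oe^{-itH_0}.
\end{equation}

\section{Quantum dynamics\label{sec:quantum}}

This section establishes the following result.

\emph{For every admissible $W$, every local observable $O$, every real $t$, and every state with $D(\Psi)<\infty$,}
\begin{eqnarray}
D\left(e^{-itH}\Psi\right)&\le&e^{6K|t|}D(\Psi),\label{eq:main1}\\
\left\|\left[O(t)-O_0(t)\right]\Psi\right\|&\le&C_O\,e^{c|t|}D(\Psi).\label{eq:main2}
\end{eqnarray}
\emph{The rate $c$ depends only on $K$ and the fermion parameters, and $C_O$ depends only on these and on $O$. In particular, neither depends on $L$, $\kappa$, or $b$.}

The interaction cannot simply be treated as small when $G$ is small. Indeed, $W\simeq-Gm$, and the uncertainty principle makes $A$ large in such states. It is the commutator of $W$ with gauge-invariant operators that will be shown to be small.

Domain questions are avoided by a truncation. Put $f=W/G$, with $f=0$ at $G=0$. Let $f_n=\max(-n,\min(f,n))$ for $|G|\le n$, and $f_n=0$ otherwise. By Eq.~(\ref{eq:adm}),
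\begin{equation}
|f_n(A,G)-f_n(A',G)|\le K|A-A'| .\label{eq:lip}
\end{equation}
The functions $W_n=Gf_n$ are bounded, satisfy $|W_n|\le|W|$, and converge pointwise to $W$. The corresponding Hamiltonians $H_n$ therefore converge to $H$ on the common core $\mathcal S$. It follows that $e^{-itH_n}\to e^{-itH}$ strongly (Theorems VIII.21 and VIII.25 of Ref.~\cite{rs}). Since $D$ is lower semicontinuous, it suffices to prove Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}) for $H_n$, with constants independent of $n$. In the proofs, $t\ge0$ and $\Psi_t=e^{-itH_n}\Psi$. Negative times are treated in the same way.

\subsection{Propagation of the massive mode}

Let $\Theta=e^{isG_y}$. According to Eq.~(\ref{eq:comm}), conjugation by $\Theta$ shifts one component of $\bar A_x$ by $\pm s/2$ at each of the six neighbors $x\sim y$. It leaves everything else in $H_n$ unchanged. Hence $\Theta H_n\Theta^{-1}=H_n+R_s$, and Eq.~(\ref{eq:lip}) gives
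\begin{equation}
\|R_s\Phi\|\le\frac{K|s|}{2}\sum_{x\sim y}\|G_x\Phi\|,\qquad\|R_s\|\le3Kn|s| .\label{eq:R}
\end{equation}
From the identity
\begin{equation}
(\Theta-1)\Psi_t=e^{-it(H_n+R_s)}(\Theta-1)\Psi+\left[e^{-it(H_n+R_s)}-e^{-itH_n}\right]\Psi
\end{equation}
and Duhamel's formula, one obtains
\begin{equation}
\|(\Theta-1)\Psi_t\|\le\|(\Theta-1)\Psi\|+\int_0^t\|R_s\Psi_\tau\|\,d\tau .
\end{equation}
Now divide by $|s|$ and use $\|G_y\Phi\|=\sup_{s\ne0}\|(\Theta-1)\Phi\|/|s|$. The second bound in Eq.~(\ref{eq:R}) shows that $\|G_y\Psi_t\|$ is finite and locally bounded in $t$. The first then yields
\begin{equation}
\|G_y\Psi_t\|\le\|G_y\Psi\|+\frac K2\sum_{x\sim y}\int_0^t\|G_x\Psi_\tau\|\,d\tau .\label{eq:Gprop}
\end{equation}
Neighboring weights in Eq.~(\ref{eq:D}) differ by at most a factor of $2$. Summing over $y$ gives $D(\Psi_t)\le D(\Psi)+6K\int_0^tD(\Psi_\tau)d\tau$, and Gronwall's inequality proves Eq.~(\ref{eq:main1}).

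Equation (\ref{eq:Gprop}) is homogeneous in $G$. It contains the fluctuations of the photon and fermion fields to all orders, and none of them acts as a source for the massive mode.

\subsection{Comparison with quantum electrodynamics}

Because $H_n-H_0$ is bounded, the evolution of $O$ under $H_n$ satisfies
\begin{equation}
O(t)-O_0(t)=i\sum_x\int_0^te^{isH_n}\left[W_n(\bar A_x,G_x),O_0(t-s)\right]e^{-isH_n}\,ds .\label{eq:duhamel}
\end{equation}
The operator $O_0(t-s)$ is gauge invariant. The factor $G_x$ in $W_n$ can therefore be moved to the right:
\begin{equation}
\left[W_n(\bar A_x,G_x),O_0(t-s)\right]=\left[f_n(\bar A_x,G_x),O_0(t-s)\right]G_x .
\end{equation}
Appendix \ref{app:comm} proves that
\begin{equation}
\left\|\left[f_n(\bar A_x,G_x),O_0(t)\right]\right\|\le C\,e^{c'|t|}\,2^{-|x|},\label{eq:key}
\end{equation}
uniformly in $n$, $x$, and $L$, with $W$ entering only through $K$. Applying Eq.~(\ref{eq:duhamel}) to $\Psi$ now gives
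\begin{equation}
\left\|\left[O(t)-O_0(t)\right]\Psi\right\|\le C\int_0^te^{c'(t-s)}D(\Psi_s)\,ds .
\end{equation}
Together with Eq.~(\ref{eq:main1}), this proves Eq.~(\ref{eq:main2}).

The bound is also a causality statement. The massive mode at a distance $r$ from the observable enters with the factor $e^{c|t|}2^{-r}$. Its influence is therefore confined, up to exponentially small tails, to a cone of finite speed, even if it is strongly excited far away.

\subsection{Physical Hilbert space}

The total charge commutes with $H$, $H_0$, and all observables, so one may work in the neutral sector. Write $A=A^\perp+d\varphi$, where $A^\perp$ is divergence free, $d\varphi$ is the lattice gradient, and $\sum_x\varphi_x=0$. Conjugation by the unitary operator $\Gamma=\exp(i\sum_x\varphi_x\rho_x)$ removes $\varphi$ from $H_F$ and turns $-G$ into the momentum conjugate to $\varphi$.

After diagonalizing this momentum, the Hilbert space becomes $\mathcal H_C\otimes L^2(dg)$. Here $g$ is the value of $G$, with $\sum_xg_x=0$, and $\mathcal H_C$ describes $A^\perp$ and the neutral fermion states. At each $g$, the operator $H_0$ acts as
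\begin{equation}
H_C(g)=\frac12\sum_\ell(\Pi^\perp_\ell)^2+\frac12\sum_p(dA^\perp)_p^2+H_F(A^\perp)+\frac12\left(\rho+g,(-\Delta)^{-1}(\rho+g)\right).
\end{equation}
The operator $H_C=H_C(0)$ is the Coulomb-gauge Hamiltonian of lattice QED. The difference $H_C(g)-H_C$ is bounded and tends to zero in norm as $g\to0$.

A local observable commutes with $G$, so it becomes independent of $\varphi$. It acts as a finite sum $O^g$ of bounded operators on $\mathcal H_C$ multiplied by plane waves in $g$. Consequently, $e^{itH_C(g)}O^ge^{-itH_C(g)}$ converges in norm, as $g\to0$, to the Coulomb-gauge Heisenberg operator $O^C(t)$.

Let $\chi_\eta(g)$ be the normalized real Gaussian for which $|\chi_\eta|^2$ has variance $\eta^2$ in every direction. For $\xi\in\mathcal H_C$, put $\Psi_\eta(\xi)=\Gamma^{-1}(\xi\otimes\chi_\eta)$. Then $\|G_x\Psi_\eta(\xi)\|\le\eta\|\xi\|$, and hence $D\le27\eta\|\xi\|$.

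In a product $O_1(t_1)\cdots O_r(t_r)\Psi_\eta(\xi)$, replace the factors by their QED counterparts one at a time, starting from the right. Those counterparts commute with $G$, so $D(O_0(t)\Phi)\le\|O\|D(\Phi)$. By Eq.~(\ref{eq:main2}), the total error is $O(\eta)$, uniformly in $L$. Dominated convergence in $g$ then gives
\begin{equation}
\lim_{\eta\to0}\left\langle\Psi_\eta(\xi'),O_1(t_1)\cdots O_r(t_r)\Psi_\eta(\xi)\right\rangle
=\left\langle\xi',O^C_1(t_1)\cdots O^C_r(t_r)\,\xi\right\rangle .\label{eq:limit}
\end{equation}

\emph{The restricted interacting KS model is therefore exactly lattice QED, at all times and for all values of the couplings.} Its Hilbert space $\mathcal H_C$ is positive, and its time translations are generated by $H_C\ge-\|H_F\|$.

Without fermions, $H_C$ describes two free polarizations with $\omega^2=4a^{-2}\sum_i\sin^2(k_ia/2)$, where the spacing $a$ has been restored. There are also three constant modes. Take $\xi=\xi'$ to be the photon vacuum times a fixed Gaussian in the constant modes, whose contribution to smeared fields vanishes as $L\to\infty$. The right-hand side of Eq.~(\ref{eq:limit}) is then Gaussian. As $L\to\infty$ and then $a\to0$, its covariance tends to that of the free Maxwell field. This limit is Poincar\'e invariant and microcausal, and it does not depend on how $\kappa$ and $b$ vary with $a$.

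These results settle the question of Ref.~\cite{maluf} for the present regularization. They do not contradict the nontransverse self-energies of Refs.~\cite{maluf,belchior}, which concern correlation functions of $B_\mu$ and are not gauge invariant.

The field $B_\mu$ itself has no limit as $\eta\to0$, because $d\varphi$ has variance $1/(2\eta^2)$ on each link. For $1\ll\eta^{-1}\ll ba$, these fluctuations are initially small compared with $b$, while QED holds with an error $O(\eta)$ at fixed $t/a$. The next section shows that, even classically, $B_\mu$ cannot stay regular indefinitely.

\section{Stability of the bumblebee field\label{sec:stability}}

Return now to the classical continuum theory with $J^\mu=0$. The potential may be any $C^2$ function $V(B_\mu B^\mu)$ for which $b^2$ is an isolated zero of $V'$. This includes Eq.~(\ref{eq:L}) and the cubic potential of Refs.~\cite{zhu,bailey}, whose energy is bounded from below.

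Initial data will be called restricted if $A$ and $\Pi$ are smooth, vanish for $|x|\ge R$, and satisfy $\partial_i\Pi_i=0$ and $B_0=m$. They describe localized perturbations with no massive mode.

\subsection{Characteristics}

Let $B$ be a $C^2$ solution on $[0,T)\times\mathbb{R}^3$ with restricted data. The field equation $\partial_\mu B^{\mu\nu}=2V'B^\nu$ implies $\partial_\mu(V'B^\mu)=0$. Along an integral curve of $B^\mu$, this is a homogeneous linear equation for $V'$. Hence $V'=0$ and $B_\mu B^\mu=b^2$ on every curve that starts at $t=0$.

These curves $x(t,y)$, with $x(0,y)=y$, are timelike and extend to all $t<T$. Since $|x(t,y)-y|\le t$, Brouwer's theorem shows that they cover every time slice. Thus $B_\mu B^\mu=b^2$ everywhere, and $B_{\mu\nu}$ solves the free Maxwell equations, as in Ref.~\cite{bgpv}.

The curves are the flow lines of
\begin{equation}
v=\frac{u}{\sqrt{b^2+|u|^2}},\qquad u=-A ,
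\end{equation}
so $y\mapsto x(t,y)$ is a diffeomorphism of $\mathbb{R}^3$. From $B^\mu\partial_iB_\mu=0$, one finds along them the Lorentz force law \cite{dirac}
\begin{equation}
\frac{dA_i}{dt}=B_{0i}+v^jB_{ji}.\label{eq:lorentz}
\end{equation}
Kirchhoff's formula for the wave equation gives
\begin{equation}
B_{\mu\nu}=0\quad\text{for}\quad\big||x|-t\big|\ge R,\qquad|B_{\mu\nu}|\le\frac{C}{1+t}.\label{eq:huygens}
\end{equation}
A curve that enters the cone $I=\{|x|\le t-R\}$ stays in it and is a straight line from then on.

\subsection{Absence of global solutions\label{sec:noglobal}}

\emph{Restricted data admit a $C^2$ solution for all $t\ge0$ only if $A=\Pi=0$.} Suppose that $T=\infty$. The proof has three steps.

The first step is to bound $u$ outside $I$. A curve with large $|y|$ is at rest until $t=|y|-R$. Equations (\ref{eq:lorentz}) and (\ref{eq:huygens}) give $|u|\le C'/|y|$ on it until $t=|y|+3R$. Choose $r_0>R$ so that the speed is then less than $1/2$ whenever $|y|\ge r_0$. Such a curve is in the interior of $I$ at time $|y|+3R$.

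For $t\ge r_0+3R$, the image of the sphere $|y|=r_0$ lies in the open ball $|x|<t-R$. So does the image of the ball $|y|\le r_0$, because its point farthest from the origin lies on its boundary. A point with $|x|\ge t-R$ therefore belongs to a curve with $|y|>r_0$ and $|y|>t-3R$. It follows that
\begin{equation}
|u(t,x)|\le\frac{C'}{t-3R}\qquad\text{for}\quad|x|\ge t-R,\quad t\ge r_0+3R .\label{eq:outside}
\end{equation}

The second step is to show that $u=0$ in $I$. There $B_{ij}=0$, so the matrix $\partial u/\partial x$ is symmetric. Since $\partial v/\partial u$ is symmetric and positive definite, the product
\begin{equation}
\frac{\partial v}{\partial x}=\frac{\partial v}{\partial u}\,\frac{\partial u}{\partial x}\label{eq:product}
\end{equation}
has real eigenvalues, with the same signs as those of $\partial u/\partial x$. Inside $I$, the flow from $t$ to $t+s$ has Jacobian matrix $1+s\,\partial v/\partial x$. This must be invertible for every $s\ge0$, and therefore $\partial u/\partial x\ge0$.

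Suppose that $u(t,x)\ne0$ at a point of $I$, and let $\hat n$ be its direction. The function $\hat n\cdot u(t,x+s\hat n)$ is nondecreasing in $s$ until the boundary $|x+s\hat n|=t-R$ is reached. Hence the bound in Eq.~(\ref{eq:outside}) also holds inside $I$. But $u$ is constant on each line in $I$, and the bound tends to zero as $t\to\infty$. Thus $u=0$ throughout $I$.

The last step uses the function
\begin{equation}
\sigma(x)=\int_0^\infty\left[B_0(t,x)-b\right]dt\ \ge0 .
\end{equation}
The integrand vanishes unless $\big||x|-t\big|\le R$, and it is at most $|u|^2/2b$. Therefore $\sigma$ is $C^2$, and Eq.~(\ref{eq:outside}) gives $\sigma=O(|x|^{-2})$. Integrating $B_{0i}=\partial_tA_i-\partial_iB_0$ over time yields
\begin{equation}
\int_0^\infty B_{0i}\,dt=-A_i(0,x)-\partial_i\sigma .
\end{equation}
The left-hand side is divergence free by Gauss's law, so $\Delta\sigma=-\partial_iA_i(0,x)$.

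Because $A(0,x)$ vanishes for $|x|\ge R$, the flux of $\nabla\sigma$ through every sphere of radius $r\ge R$ is zero. The mean of $\sigma$ over these spheres is then independent of $r$, and it vanishes at infinity. Since $\sigma\ge0$, it follows that $\sigma=0$ for $|x|\ge R$. Hence $u=0$ in that region for all $t\ge0$.

For $t\ge2R$, the remaining region $|x|\le R$ lies in $I$. So $B_\mu=b_\mu$ everywhere at those times. Uniqueness for Maxwell's equations gives $B_{\mu\nu}=0$ at all times. Equation (\ref{eq:lorentz}) then makes $u$ constant along each curve, and so $u=0$ initially as well. This completes the proof.

No smallness or symmetry has been assumed. The field strength always extends smoothly to all times, and what ceases to exist is a potential of constant norm.

\subsection{Lifetime of a photon pulse}

The time of breakdown can be computed for weak transverse data. Let $\alpha(t,x)$ be a nonzero, divergence-free vector solution of the wave equation, with smooth data supported in $|x|\le R$. Take the restricted data $A=\epsilon\alpha(0,x)$ and $\Pi=\epsilon\,\partial_t\alpha(0,x)$. Define
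\begin{equation}
\Phi(y)=\frac1{2b^2}\int_0^\infty|\alpha(t,y)|^2dt,\qquad\Lambda=\sup_y\lambda_{\max}\left(\nabla^2\Phi(y)\right),
\end{equation}
where $\nabla^2\Phi$ is the Hessian matrix and $\lambda_{\max}$ its largest eigenvalue. Up to a constant factor, $\Phi$ is the time integral of the ponderomotive potential.

The field $\alpha$ and its derivatives obey the estimates in Eq.~(\ref{eq:huygens}), so $\Phi$ and its derivatives are $O((1+|y|)^{-2})$. A nonnegative concave function on $\mathbb{R}^3$ is constant, so $\Phi$ is not concave. Thus $\Lambda>0$, and the supremum is attained at some $y_*$.

\emph{As $\epsilon\to0$, the maximal time of existence of a $C^2$ solution is}
\begin{equation}
T_\epsilon=\frac{1}{\Lambda\epsilon^2}+O\left(\frac1\epsilon\right).\label{eq:lifespan}
\end{equation}

To prove this, note that $B$ has the same field strength as the potential $(0,\epsilon\alpha)$. Therefore $B_0=\partial_tS$ and $A=\nabla S+\epsilon\alpha$, where
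\begin{equation}
\partial_tS=\sqrt{b^2+|\nabla S+\epsilon\alpha|^2},\qquad S(0,x)=0 .
\end{equation}
With $P=\nabla S$, the characteristic equations are
\begin{equation}
\dot x=-\frac{P+\epsilon\alpha}{B_0},\qquad\dot P_i=\frac{\epsilon\,(P+\epsilon\alpha)\cdot\partial_i\alpha}{B_0},\qquad B_0=\sqrt{b^2+|P+\epsilon\alpha|^2},\label{eq:char}
\end{equation}
with $x(0)=y$ and $P(0)=0$. They have smooth solutions for all times, and $y\mapsto x(t,y)$ is the identity outside a compact set. As long as $\partial x/\partial y$ is everywhere invertible, this map is a diffeomorphism and determines a smooth $S$. Conversely, invertibility is necessary for a $C^2$ solution. Hence $T_\epsilon$ is the first time at which $\partial x/\partial y$ is singular somewhere.

Put $\zeta=\epsilon/(1+|y|)$ and $t_y=|y|+3R$. The characteristic is at rest before the interval $\max(0,|y|-R)\le t\le t_y$, whose length is at most $4R$. On this interval, $\epsilon\alpha$ and its derivatives are $O(\zeta)$. Gronwall's inequality, applied to Eq.~(\ref{eq:char}) and to its $y$ derivative, gives
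\begin{equation}
x-y=O(\zeta),\qquad P=O(\zeta^2),\qquad\dot P=\frac{\epsilon^2}{2b}\nabla|\alpha|^2(t,y)+O(\zeta^3).
\end{equation}
These estimates also hold after one $y$ derivative, uniformly in $y$.

For small $\epsilon$, the speed is less than $1/2$, so the curve is inside $I$ at time $t_y$. From then on $P=b\epsilon^2\nabla\Phi(y)+O(\zeta^3)$ is constant, and
\begin{equation}
\frac{\partial v}{\partial y}=-\epsilon^2\nabla^2\Phi(y)+O(\zeta^3).
\end{equation}
Since $t_y\nabla^2\Phi(y)$ is bounded, one obtains for all $t\ge0$ and all $y$
\begin{equation}
\frac{\partial x}{\partial y}=1-\epsilon^2t\,\nabla^2\Phi(y)+O(\epsilon+\epsilon^3t).
\end{equation}
This matrix is invertible for $\Lambda\epsilon^2t\le1-C\epsilon$ with $C$ sufficiently large, which proves the lower bound in Eq.~(\ref{eq:lifespan}).

For the upper bound, consider the curve from $y_*$ at time $t_{y_*}$. There
\begin{equation}
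\frac{\partial v}{\partial x}=-\epsilon^2\left[\nabla^2\Phi(y_*)+O(\epsilon)\right].
\end{equation}
The eigenvalues of this matrix are real by Eq.~(\ref{eq:product}). An $O(\epsilon)$ perturbation of a fixed symmetric matrix moves each eigenvalue by $O(\epsilon)$, so one of them equals $-\epsilon^2[\Lambda+O(\epsilon)]$. Therefore $1+s\,\partial v/\partial x$ is singular at $s=\epsilon^{-2}[\Lambda+O(\epsilon)]^{-1}$, and Eq.~(\ref{eq:lifespan}) follows.

The drift that causes the singularity is quadratic in the amplitude. It is therefore absent from the linearized theory on which the free quantization is based.

\section{Summary\label{sec:summary}}

The equivalence between bumblebee electrodynamics and Maxwell theory has been extended from the free quantum model to the interacting model with dynamical fermions. The reduced Hamiltonian (\ref{eq:H}) is self-adjoint. Equation (\ref{eq:main1}) shows that quantum fluctuations do not create the massive mode. Equation (\ref{eq:main2}) bounds the effect of this mode on local observables, uniformly in the volume and in the parameters of the potential. In the restricted theory, Eq.~(\ref{eq:limit}) identifies all their correlation functions with those of lattice QED.

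For the field $B_\mu$, the conclusion is the opposite. Every nonzero restricted perturbation of the classical vacuum becomes singular in finite time, even for potentials whose energy is bounded from below. For a weak photon pulse, that time is given by Eq.~(\ref{eq:lifespan}). The equivalence can thus hold for all times only as a statement about gauge-invariant quantities.

The quantum results have some limitations. They refer to a timelike vacuum value and to the centered discretization of Sec.~\ref{sec:lattice}. The growth rates in Eqs.~(\ref{eq:main1}) and (\ref{eq:main2}) are of the order of the inverse lattice spacing, so the limit $\eta\to0$ is taken before the cutoff is removed. No lower bound is claimed for the unrestricted Hamiltonian. With fermions, the continuum limit is reduced to that of ordinary lattice QED, which is not constructed here.

\appendix

\section{SELF-ADJOINTNESS\label{app:sa}}

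Nelson's commutator theorem (Theorem X.37 of Ref.~\cite{rs}) states the following. Let $N\ge1$ be self-adjoint, and let $H$ be symmetric on a core of $N$. If, on this core,
\begin{equation}
\|H\Phi\|\le C\|N\Phi\|,\qquad\left|\mathrm{Im}\langle H\Phi,N\Phi\rangle\right|\le C\|N^{1/2}\Phi\|^2,\label{eq:nelson}
\end{equation}
then $H$ is essentially self-adjoint there. Take $N=1+\sum_ZZ^2$, where $Z$ runs over all $A_\ell$ and $\Pi_\ell$, and take $\mathcal S$ as the core. In this appendix the constants may depend on $L$ and $W$.

Equation (\ref{eq:adm}) gives $|W|\le C(1+|A|^2+|G|^2)$. The operators $\bar A_x$ and $G_x$ are linear in the $Z$'s, up to the bounded term $\rho_x$. The Hamiltonian $H_0$ is quadratic, up to the bounded term $H_F$. This proves the first condition.

Conjugation by $e^{isZ}$ translates the commuting arguments of $W(\bar A_x,G_x)$ by numbers. Hence $[Z,W]$ is a linear combination of first derivatives of $W$, which grow at most linearly. Likewise, $[Z,H_0]$ is linear in the $Z$'s, up to a bounded term. Thus $\|[Z,H]\Phi\|\le C\|N^{1/2}\Phi\|$. Since $\langle HZ\Phi,Z\Phi\rangle$ is real,
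\begin{equation}
\mathrm{Im}\langle H\Phi,N\Phi\rangle=\sum_Z\mathrm{Im}\left\langle[Z,H]\Phi,Z\Phi\right\rangle ,
\end{equation}
and the second condition follows. The case $W=0$ shows that $\mathcal S$ is also a core for $H_0$, and hence for each $H_n$.

\section{PROOF OF Eq.~(\ref{eq:key})\label{app:comm}}

Fix a site $x$, and write $Y_j=\bar A_{x,j}$ and $G=G_x$. Define
\begin{equation}
\delta_j^rX=\frac{d^r}{dk^r}\,e^{ikY_j}Xe^{-ikY_j}\Big|_{k=0}.
\end{equation}
A Lipschitz condition alone does not bound $[f(Y,G),X]$ by first commutators, so derivatives up to $r=5$ will be used.

\subsection{Locality of the QED evolution}

Let $Z$ now run over all $A_\ell$, $\Pi_\ell$, $\psi_y$, and $\psi_y^\dagger$, and let $Z(t)$ be evolved with $H_0$.

First, the derivatives exist. In the interaction picture of the free photon Hamiltonian, the evolution is the convergent Dyson series of the bounded operator $H_F(A^{\rm free}(s))$. Conjugation by $e^{ikY_j}$ shifts the free fields by numbers proportional to $k$. The series is therefore smooth in $k$ in operator norm. The same holds for every evolved polynomial in $\psi$, $\psi^\dagger$, $e^{isA}$, and $e^{is\Pi}$. The fields $A(t)$ and $\Pi(t)$ are free fields plus time integrals of the bounded current $\partial H_F/\partial A$ against numerical kernels. Their changes under the conjugation are thus bounded and smooth as well. Consequently,
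\begin{equation}
\mu_r(t)=\max_{Z,j}\ 32^{\,\mathrm{dist}(Z,x)}\,\|\delta_j^rZ(t)\|,\qquad r\ge1,
\end{equation}
is finite and locally bounded. Here the distance to a link is the distance to its nearer end. Initially, only two momenta adjacent to $x$ are shifted, so $\mu_r(0)\le1$.

The Heisenberg equations are
\begin{equation}
\dot A=\Pi,\qquad\dot\Pi=-d^\dagger dA-\frac{\partial H_F}{\partial A},\qquad\dot\psi=i[H_F,\psi].
\end{equation}
Each right-hand side has a fixed number of terms of finite range. Each term is either linear in $A$ or $\Pi$, or a product of the operators $\psi$, $\psi^\dagger$, and $e^{\pm iqA}$, whose norms are at most one.

Apply $\delta_j^r$ to the integrated equations, using Leibniz's rule and
\begin{equation}
\delta_je^{isZ}=is\int_0^1e^{i\theta sZ}\,(\delta_jZ)\,e^{i(1-\theta)sZ}\,d\theta .\label{eq:exp}
\end{equation}
Every resulting term contains either one derivative of order $r$ or at least two derivatives of lower order. In both cases, at least one differentiated field lies within a fixed distance of $Z$. Therefore
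\begin{equation}
\mu_r(t)\le1+C\int_0^t\left[\mu_r+p_r(\mu_1,\dots,\mu_{r-1})\right]d\tau ,
\end{equation}
where the polynomials $p_r$ and the constant $C$ are independent of $x$ and $L$. Gronwall's inequality and induction give $\mu_r(t)\le Ce^{c''|t|}$ for $r\le5$.

The operator $O_0(t)$ is a fixed polynomial in evolved fields located near the origin. Leibniz's rule and Eq.~(\ref{eq:exp}) therefore yield
\begin{equation}
\max_j\|\delta_j^5O_0(t)\|\le C\,e^{5c'|t|}\,32^{-|x|}.\label{eq:fifth}
\end{equation}

\subsection{Commutators with Lipschitz functions}

Let $f(Y,G)$ be bounded and satisfy Eq.~(\ref{eq:lip}). Let $X$ be bounded, commute with $G$, and be smooth under the conjugations above. Put $\nu=\max_j\|\delta_j^5X\|$. It will be shown that
\begin{equation}
\|[f(Y,G),X]\|\le CK\,\|X\|^{4/5}\,\nu^{1/5},\label{eq:lemma}
\end{equation}
where $C$ is a numerical constant.

Divide $\mathbb{R}^3$ into cubes of side $\lambda$ with corners $\lambda z$, $z\in\mathbb{Z}^3$. Let $Q_z$ be the corresponding spectral projectors of $Y$. The operator $f(\lambda z,G)$ commutes with $X$ and with all the projectors. Subtracting it from $f(Y,G)$ gives
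\begin{equation}
\|Q_z[f,X]Q_{z'}\|\le K\lambda\left(|z-z'|+2\sqrt3\right)\|Q_zXQ_{z'}\| .
\end{equation}

If $l=\max_j|z_j-z'_j|\ge2$, the values of some $Y_j$ on the two cubes are separated by $\lambda(l-1)$. Suppose they are larger on the cube $z$. The standard solution of the Sylvester equation,
\begin{equation}
Q_zXQ_{z'}=\int_0^\infty e^{-sY_j}Q_z[Y_j,X]Q_{z'}e^{sY_j}\,ds ,
\end{equation}
gives $\|Q_zXQ_{z'}\|\le\|Q_z(\delta_jX)Q_{z'}\|/[\lambda(l-1)]$. The opposite case follows by reversing the sign of $Y_j$. Five iterations yield $\|Q_zXQ_{z'}\|\le\nu/[\lambda(l-1)]^5$.

For fixed $z-z'$, the blocks act on orthogonal subspaces and have orthogonal ranges. The norm of their sum is thus the supremum of their norms. There are $O(l^2)$ differences with a given $l$, so
\begin{equation}
\|[f,X]\|\le CK\left(\lambda\|X\|+\frac{\nu}{\lambda^4}\sum_{l\ge2}\frac{l^3}{(l-1)^5}\right).
\end{equation}
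The series converges, and minimizing over $\lambda$ proves Eq.~(\ref{eq:lemma}).

Finally, take $f=f_n$ and $X=O_0(t)$, for which $\|X\|=\|O\|$. Inserting Eq.~(\ref{eq:fifth}) into Eq.~(\ref{eq:lemma}) gives Eq.~(\ref{eq:key}).

\begin{thebibliography}{99}

\bibitem{sme} D. Colladay and V. A. Kosteleck\'{y}, Phys. Rev. D \textbf{58}, 116002 (1998).

\bibitem{ks} V. A. Kosteleck\'{y} and S. Samuel, Phys. Rev. D \textbf{39}, 683 (1989); \textbf{40}, 1886 (1989).

\bibitem{bk} R. Bluhm and V. A. Kosteleck\'{y}, Phys. Rev. D \textbf{71}, 065008 (2005).

\bibitem{nambu} Y. Nambu, Prog. Theor. Phys. Suppl. Extra Number, 190 (1968).

\bibitem{dirac} P. A. M. Dirac, Proc. R. Soc. London A \textbf{209}, 291 (1951).

\bibitem{bgpv} R. Bluhm, N. L. Gagne, R. Potting, and A. Vrublevskis, Phys. Rev. D \textbf{77}, 125007 (2008).

\bibitem{carroll} S. M. Carroll, T. R. Dulaney, M. I. Gresham, and H. Tam, Phys. Rev. D \textbf{79}, 065011 (2009).

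\bibitem{zhu} J. Zhu, H. Li, and Z. Xiao, arXiv:2604.06271.

\bibitem{bailey} Q. G. Bailey, R. Potting, and D. T. Walter-Cardona, arXiv:2610.21066.

\bibitem{hernaski} C. A. Hernaski, Phys. Rev. D \textbf{90}, 124036 (2014), arXiv:1411.5321.

\bibitem{maluf} R. V. Maluf, J. E. G. Silva, and C. A. S. Almeida, Phys. Lett. B \textbf{749}, 304 (2015).

\bibitem{belchior} F. M. Belchior and R. V. Maluf, arXiv:2307.14252.

\bibitem{escobar} C. A. Escobar and A. Mart\'{\i}n-Ruiz, Phys. Rev. D \textbf{95}, 095006 (2017).

\bibitem{azatov} A. T. Azatov and J. L. Chkareuli, Phys. Rev. D \textbf{73}, 065026 (2006).

\bibitem{franca} O. J. Franca, R. Montemayor, and L. F. Urrutia, arXiv:1203.1659.

\bibitem{jm} T. Jacobson and D. Mattingly, Phys. Rev. D \textbf{64}, 024028 (2001).

\bibitem{contaldi} C. R. Contaldi, T. Wiseman, and B. Withers, arXiv:0802.1215.

\bibitem{clayton} M. A. Clayton, arXiv:gr-qc/0104103.

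\bibitem{cheng} H.-C. Cheng, M. A. Luty, S. Mukohyama, and J. Thaler, arXiv:hep-th/0603010.

\bibitem{kogut} J. Kogut and L. Susskind, Phys. Rev. D \textbf{11}, 395 (1975).

\bibitem{lr} E. H. Lieb and D. W. Robinson, Commun. Math. Phys. \textbf{28}, 251 (1972); B. Nachtergaele, H. Raz, B. Schlein, and R. Sims, Commun. Math. Phys. \textbf{286}, 1073 (2009); H. Grundling and G. Rudolph, arXiv:1512.06319.

\bibitem{lms} J. L\"offelholz, G. Morchio, and F. Strocchi, arXiv:math-ph/0212039.

\bibitem{halimeh} J. C. Halimeh and P. Hauke, arXiv:2001.00024; M. Van Damme, H. Lang, P. Hauke, and J. C. Halimeh, arXiv:2104.07040.

\bibitem{bialy} M. Bialy and L. Polterovich, Math. Res. Lett. \textbf{2}, 695 (1995); M. Bialy, Ergodic Theory Dynam. Systems \textbf{20}, 1619 (2000).

\bibitem{rs} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics}, Vols. I and II (Academic Press, New York, 1972 and 1975).

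\end{thebibliography}
\end{document}
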